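\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\VS}[1]{\mathsf{V}_{#1}}
\newcommand{\PS}[1]{\mathsf{P}_{#1}}
\newcommand{\LAWS}{\mathcal{L}}
\newcommand{\bag}{\mathrm{bag}}
\newcommand{\emp}{\mathrm{emp}}

\begin{document}

\title{Finite Laws for Symbolic Heaps and\\ Graphs of Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Heap automata reduce many questions about inductive predicates in separation logic to fixed-point computations, provided that the automaton is \emph{compositional}. This is an infinite condition, and it is usually proved by hand. We determine when it follows from finitely many equational laws.

Symbolic heaps are hypergraphs, so this is also the question of Courcelle and Engelfriet whether graphs of tree-width at most $k$ have a finite equational presentation. The answer was known to be positive for $k\le 3$. We show that it is negative for every $k\ge 4$, and we find the exact cost of repairing it: a finite calculus for terms with $k+1$ variables exists if and only if its derivations may use $\lfloor 3k/2\rfloor$ variables.

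If one bounds the number of \emph{parameters} instead of the number of variables, a finite calculus exists for every bound, with derivations of quadratic length. Hence, for each fixed number of parameters, compositionality of a given transition table is decidable in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Verification tools based on separation logic describe data structures by \emph{symbolic heaps} with inductively defined predicates. Jansen, Katelaan, Matheja, Noll and Zuleger~\cite{JKMNZ} introduced \emph{heap automata} as a common basis for reasoning about such definitions. Once a suitable automaton is available, their framework decides properties of all unfoldings, generates counterexamples, refines definitions and checks entailments.

\paragraph{Compositionality.}
A heap automaton reads an unfolding tree bottom-up. One symbolic heap is the unfolding of many different trees, and the automaton must treat them all alike. This requirement ranges over infinitely many symbolic heaps. In~\cite{JKMNZ} it is verified separately for each automaton, and these verifications fill much of the appendix. Learning automata automatically is left there as future work. For that purpose one needs a mechanical way to tell a heap automaton from an arbitrary table of transitions.

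For words there is such a way. A finite multiplication table gives all bracketings of a word the same value if and only if it is associative. For graphs, Bozga, Iosif and Zuleger~\cite{BIZ} name the lack of a satisfactory notion of automaton as one of the open problems of the area.

\paragraph{Problem statement.}
We ask for the counterpart of associativity for heaps. Bound the size of the rules from which unfolding trees are built.
\begin{enumerate}
\item Are there finitely many laws that transform any two trees with the same unfolding into each other, without exceeding the bound?
\item If not, by how much must the bound be exceeded?
\item Can compositionality be checked by testing finitely many equations?
\end{enumerate}
Rules with at most $k+1$ variables generate the hypergraphs of tree-width at most $k$. For this bound, the first question is an open problem of Courcelle and Engelfriet~\cite{CE}; we follow its formulation in~\cite{DHP}.

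\paragraph{Motivating example: two ways to close a ring.}
Take nodes $v_1,\dots,v_n$, each linked to the next two. Add nodes $q_1,q_2$, each linked to $v_1,v_2,v_{n-1},v_n$. There are two natural ways to build this structure with five variables per rule.
\begin{itemize}
\item Move along the $v_i$ with a window of three nodes, and carry $q_1,q_2$ as parameters from one end to the other.
\item Move along the $v_i$ in the same way, but carry $v_{n-1},v_n$. Then attach $q_1$ and $q_2$ one at a time.
\end{itemize}
A law changes only a bounded part of a tree. We shall see that, to pass from the first tree to the second, some rule must mention $q_1,q_2$ together with two disjoint pairs of consecutive nodes. This takes six variables. However, such a rule needs only four \emph{parameters} in its head and in each of its two calls. Both observations hold in general.

\paragraph{Laws for graphs.}
Bauderon and Courcelle~\cite{BC} gave complete axiom schemes for graph expressions of unbounded width. Finite presentations were found for tree-width two by Cosme-Ll\'opez and Pous~\cite{CP} and Doczkal and Pous~\cite{DP}, and for tree-width three by Doumane, Humeau and Pous~\cite{DHP}. To our knowledge the problem was open for every $k\ge4$. Lagergren~\cite{Lag} found a similar threshold for a different problem, namely local reduction rules that embed a graph into a $k$-tree. Arrighi et al.~\cite{AFOW} connect linear layouts by local swaps at twice the width. In separation logic, Iosif, Rogalewicz and Vojnar~\cite{IRV} close tree automata under rotations, which is complete for a class of local definitions.

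Our positive results build on the theory of branch-width. Restricting a decomposition to one side of a well-connected separation goes back to Robertson and Seymour~\cite{RS}; see also Hlin\v{e}n\'y and Oum~\cite{HO}, and Korhonen and Oum~\cite{KO} for splitting along such separations. Size thresholds that grow exponentially with the order of a separation appear in Geelen et al.~\cite{GGRW}. Lemma~\ref{lem:submod} is an instance of the submodularity of partition functions~\cite{AMNT}. What we add is that the restriction can be carried out by moves of bounded size, with exact control of the number of variables.

\paragraph{Contributions.}
\begin{itemize}
\item We solve the problem of Courcelle and Engelfriet. Graphs of tree-width at most $k$ have a finite presentation \emph{if and only if $k\le3$}.
\item For every $k\ge 1$, the least number of variables with which finitely many laws derive all valid equations between $(k+1)$-variable terms is exactly
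\[ W(k)=\max\{k+1,\ \lfloor 3k/2\rfloor\}. \]
\item For every $k$, terms with at most $k$ parameters have a finite presentation, with no increase of the bound and with derivations of quadratic length.
\item Heap automata with $k$ parameters are exactly the finite tables that satisfy an explicit finite set of equations. No such description exists for tables with a bound of five or more variables.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:heaps} defines terms and laws. Section~\ref{sec:rebuild} contains the combinatorial core. Section~\ref{sec:complete} derives the complete sets of laws, and Section~\ref{sec:lower} proves the matching lower bound. Section~\ref{sec:automata} applies the results to heap automata, and Section~\ref{sec:conclusion} concludes.

\section{Symbolic Heaps}\label{sec:heaps}

\paragraph{Syntax.}
Fix a finite alphabet of \emph{atoms}, for instance $x=y$, $x\ne y$, and $x\mapsto(y_1\dots y_m)$ for boundedly many $m$. The edge labels of a class of graphs serve equally well. A \emph{symbolic heap} is a formula
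\[ \exists \mathbf z.\ \alpha_1*\dots*\alpha_m \]
together with a tuple of distinct free variables, whose length is its \emph{arity}. Each $\alpha_i$ is an atom or a predicate call with pairwise distinct arguments. We write $\emp$ if $m=0$, and treat $\mathbf{null}$ as an ordinary free variable.

Two symbolic heaps are \emph{isomorphic}, written $\varphi\cong\psi$, if they differ only in the names of variables and in the order of conjuncts and quantifiers. Unused variables and repeated atoms count. Thus a symbolic heap is a hypergraph with sources, and replacing a call by a symbolic heap is hyperedge replacement. We identify isomorphic symbolic heaps.

\begin{remark}
For satisfiable symbolic heaps that consist of points-to atoms and have no unused quantified variable, isomorphism is logical equivalence. Indeed, the model of one formula that gives all variables distinct values satisfies the other. This yields, in each direction, a surjection between the variables that is bijective on atoms.
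\end{remark}

\paragraph{Operations and terms.}
An \emph{operation} is a symbolic heap of one of two forms:
\begin{itemize}
\item a single atom whose variables are the free variables, in order of first occurrence; or
\item a symbolic heap with no atoms and at most two calls.
\end{itemize}
A \emph{term} is a finite tree of operations with one child of matching arity for each call. A leaf may also be a \emph{hole}, that is, a predicate symbol. The \emph{value} $\val t$ of a term is its unfolding, in which holes remain as calls. Terms are thus the unfolding trees of~\cite{JKMNZ}, in binary form.

The \emph{bag} of a node is the set of variables of $\val t$ that come from its operation. The bags form a tree decomposition of $\val t$. That is, the nodes containing a given variable are connected, and the variables of each conjunct lie in one bag.

\begin{definition}
The signature $\VS w$ consists of the operations with at most $w$ \emph{variables}. The signature $\PS k$ consists of the operations with at most $k$ \emph{parameters}: at most $k$ free variables, at most $k$ arguments in each call, and at most $3k$ variables in total. Holes have arity at most $w$ and $k$, respectively.
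\end{definition}

The bound $3k$ only limits the number of unused variables. Both signatures are finite. A tree decomposition with bags of size at most $w$, one of which contains the free variables, can be turned into a $\VS w$-term whose bags are subsets of the given ones. So the values of $\VS{k+1}$-terms are the hypergraphs of tree-width at most $k$ (cf.~\cite[Theorem~2.83]{CE}).

\paragraph{Laws.}
Let $\Sigma$ be one of these signatures.

\begin{definition}
A \emph{law} over $\Sigma$ is an equation $u=v$ between $\Sigma$-terms such that $\val{u\theta}\cong\val{v\theta}$ for every substitution $\theta$ of hole-free $\Sigma$-terms for the holes. Its \emph{size} is the larger of the numbers of operations in $u$ and in $v$.

A \emph{derivation} is a sequence of $\Sigma$-terms in which each step replaces an instance of one side of a law by the corresponding instance of the other side. A set of laws over $\Sigma$ is \emph{complete for} $\Sigma'\subseteq\Sigma$ if it derives $t=t'$ for all hole-free $\Sigma'$-terms with $\val t\cong\val{t'}$. A \emph{finite presentation} of $\Sigma$ is a finite set of laws over $\Sigma$ that is complete for $\Sigma$.
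\end{definition}

We write $\LAWS_N(\Sigma)$ for the set of equations $u=v$ of size at most $N$ in which every hole occurs once on each side and $\val u\cong\val v$. These are laws. Up to the names of holes, $\LAWS_N(\Sigma)$ is finite and computable.

\begin{example}
Let $P\cdot Q$ denote the operation $\exists y.\,P(x\,y)*Q(y\,z)$ with free variables $x,z$. Then $(H_1\cdot H_2)\cdot H_3=H_1\cdot(H_2\cdot H_3)$ belongs to $\LAWS_2(\VS3)$ and to $\LAWS_2(\PS2)$. It relates list segments unfolded from the front to list segments unfolded from the back.
\end{example}

The usual signatures~\cite{CE,DHP} use parallel composition, forgetting, renaming and constants. With at most $w$ sources, each of their operations is a $\VS w$-term, and each operation of $\VS w$ is a term in their signature. Finite complete sets of laws therefore transfer in both directions: translate the laws, and add one law per operation.

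\section{Rebuilding Decompositions}\label{sec:rebuild}

In this section $k\ge1$ is fixed, and $E$ is a finite set of \emph{elements}, each incident with some \emph{vertices}. The \emph{boundary} $\partial U$ of $U\subseteq E$ is the set of vertices incident both with an element of $U$ and with an element outside $U$. The \emph{order} of $U$ is $\lambda(U)=|\partial U|$. A vertex is \emph{interior} to $U$ if it is incident with an element of $U$ and with no element outside $U$. For a partition $(A,B,C)$ of $E$, the set
\[ \bag(A,B,C)=\partial A\cup\partial B\cup\partial C \]
consists of the vertices incident with at least two of the parts.

A \emph{tree over $E$} has the elements as its leaves, and its inner nodes have degree three. It \emph{displays} $U$ if $U$ is the set of leaves on one side of an edge. We write $T[U]$ for the rooted binary tree on that side. Two displayed sets are nested, or disjoint, or have union $E$.

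We identify an inner node with the partition of $E$ into the three displayed sets around it. Likewise, a node of a rooted binary tree whose children have the leaf sets $A$ and $B$ is identified with $(A,B,E\setminus(A\cup B))$.

\begin{definition}
A node $(A,B,C)$ is \emph{narrow} if $\lambda(A),\lambda(B),\lambda(C)\le k$. It is \emph{small} if $|\bag(A,B,C)|\le k+1$. A tree is \emph{admissible} if each of its nodes is narrow or small, and \emph{narrow} if all its nodes are narrow.
\end{definition}

Each vertex of a bag lies in at least two of the three boundaries. So the bag of a narrow node has at most $\lfloor3k/2\rfloor$ vertices, and all bags of an admissible tree have at most $W(k)$ vertices. The three sets around a narrow or small node have order at most $k+1$.

\begin{definition}
Two trees $T,T'$ over $E$ differ by an \emph{$r$-move} if $E$ has a partition into at most $r$ sets $D$, each displayed by both trees with $T[D]=T'[D]$.
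\end{definition}

From now on, let $d=2k+5$ and $r=3d^{\,k+3}$.

\begin{theorem}[Rebuilding Theorem]\label{thm:rebuild}
Any two admissible trees over $E$ are connected by at most $|E|^2$ $r$-moves through admissible trees. If both trees are narrow, so are all intermediate ones.
\end{theorem}

We choose one bipartition of $E$ and show that every admissible tree can be brought to display it. The theorem then follows by induction.

\subsection{A Well-Connected Bipartition}

Suppose that $|E|>r$ and that an admissible tree exists. It has an edge with at least $|E|/3>d^{\,k+3}$ leaves on each side, and the order of these sides is at most $k+1$. So there is a least $m\ge 0$ such that some partition $(X,Y)$ of $E$ satisfies
\[ \lambda(X)\le m \qquad\text{and}\qquad |X|,|Y|\ge d^{\,m+2}, \]
and $m\le k+1$. Fix such a partition, and put $L=d^{\,m+1}$ and $S=\partial X$. Minimality of $m$ gives
\begin{equation}\label{eq:star}
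|U|\ge L\ \text{ and }\ |E\setminus U|\ge L\quad\Longrightarrow\quad\lambda(U)\ge m .
\end{equation}
In particular $|S|=m$. All statements below also hold with $X$ and $Y$ exchanged.

\begin{lemma}\label{lem:submod}
Let $(A,B,C)$ be a partition of $E$, possibly with empty parts, and let $U=A\cup B$. Then
\[ |\bag(A\cap Y,\,B\cap Y,\,C\cup X)|+\lambda(U\cup Y)\ \le\ |\bag(A,B,C)|+\lambda(Y). \]
In particular, $\lambda(U\cap Y)+\lambda(U\cup Y)\le\lambda(U)+\lambda(Y)$.
\end{lemma}

\begin{proof}
A vertex counted by the first term is incident with, say, $A\cap Y$ and with an element outside $A\cap Y$. That element lies outside $A$ or in $X$, so the vertex is counted on the right. A vertex counted by the second term is incident with $C\cap X$ and with an element that lies outside $C$ or in $Y$. It is counted on the right as well. A vertex counted by both terms is incident with $U\cap Y$ and with $C\cap X$, so it is counted twice on the right. For the last claim take $B=\emptyset$. \qed
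\end{proof}

Let $T[U]\cap Y$ be the rooted tree obtained from $T[U]$ by deleting the leaves outside $Y$, removing empty subtrees and suppressing nodes with one child.

\begin{lemma}\label{lem:restrict}
Let an admissible tree $T$ display $U$, and let $|X\setminus U|\ge L$. Then $\lambda(U\cap Y)\le\lambda(U)$, and every node of $T[U]\cap Y$ is narrow or small. If $T$ is narrow, all these nodes are narrow.
\end{lemma}

\begin{proof}
Let $D\subseteq U$ be displayed. The set $X\setminus D$ has at least $L$ elements, and its complement is $D\cup Y$. By~\eqref{eq:star}, $\lambda(D\cup Y)\ge m=\lambda(Y)$. So Lemma~\ref{lem:submod} gives $\lambda(D\cap Y)\le\lambda(D)$.

Each node of $T[U]\cap Y$ has the form $(A\cap Y,B\cap Y,C\cup X)$ for a node $(A,B,C)$ of $T[U]$. Taking $D=A$, $B$ and $A\cup B$ shows that a narrow node stays narrow. The first inequality of Lemma~\ref{lem:submod} shows that a small node stays small. \qed
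\end{proof}

\subsection{Clean Sets}

Lemma~\ref{lem:restrict} takes care of all nodes except those at which restricted trees are joined. These new nodes are harmless if we join at a set of the following kind.

\begin{definition}
A set $U\subseteq E$ is \emph{clean} if $\lambda(U)\le k$ or no vertex of $S$ is interior to $U$.
\end{definition}

\begin{lemma}\label{lem:clean}
Let $Z\subseteq E$ and $\ell\ge1$. Let an admissible tree $T$ display a set $U_0$ with $|U_0\cap Z|\ge(k+2)\ell$. Then $T[U_0]$ can be replaced so that the resulting tree
\begin{itemize}
\item is admissible,
\item displays a clean set $U\subseteq U_0$ with $|U\cap Z|\ge\ell$, and
\item contains $T[D]$ for every displayed $D\subseteq U_0$ with $|D\cap Z|<\ell$.
\end{itemize}
If $T$ is narrow, it need not be changed.
\end{lemma}

\begin{proof}
Call a displayed subset of $U_0$ \emph{heavy} if it contains at least $\ell$ elements of $Z$. If some heavy set is clean, we change nothing. This covers narrow trees.

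Otherwise every heavy set $D$ has order $k+1$. It is not a singleton, because each vertex of $S$ is incident with two elements, which makes singletons clean. The top node of $T[D]$ is not narrow, so it is small, and its bag equals $\partial D$. Descending from $U_0$, we find that all heavy sets have the same boundary $\beta=\partial U_0$.

Call the maximal displayed subsets of $U_0$ that are not heavy \emph{branches}. They partition $U_0$, and their boundaries lie in $\beta$. Hence the boundary of any union of branches lies in $\beta$. So any binary tree put on top of the branches has only small nodes.

At most $|S|\le k+1$ branches have an interior vertex from $S$. Let $U$ be the union of the other branches. Then
\[ |U\cap Z|\ge(k+2)\ell-(k+1)(\ell-1)\ge\ell. \]
A vertex interior to $U$ is not in $\beta=\partial U_0$. It therefore lies on the boundary of no branch, and is interior to a single branch in $U$. Thus it is not in $S$, and $U$ is clean. Now choose a tree on top of the branches that displays $U$. \qed
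\end{proof}

\subsection{Displaying the Bipartition}

A set is \emph{one-sided} if it is contained in $X$ or in $Y$. We first construct a tree that displays $X$, without bounding the size of the change.

\begin{lemma}\label{lem:jump}
For every admissible tree $T$ there is an admissible tree that displays $X$ and contains $T[D]$ for every one-sided set $D$ displayed by $T$. It is narrow if $T$ is narrow.
\end{lemma}

\begin{proof}
We construct a rooted tree $R_Y$ with leaf set $Y$. Let $U_0$ be a minimal displayed set with at least $(k+2)L$ elements of $X$. It has fewer than $(2k+4)L$ of them. Since $|X|\ge(2k+5)L$, we get $|X\setminus U_0|\ge L$.

Apply Lemma~\ref{lem:clean} with $Z=X$ and $\ell=L$. We obtain an admissible tree $T'$ that displays a clean set $U$ with
\[ |X\cap U|\ge L\qquad\text{and}\qquad|X\setminus U|\ge L. \]
Let $R_Y$ be obtained by joining $T'[U]\cap Y$ and $T'[E\setminus U]\cap Y$ under a new root. If one of them is empty, $R_Y$ is the other one. Lemma~\ref{lem:restrict} applies to both. It remains to check the new node $(U\cap Y,\,Y\setminus U,\,X)$.
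\begin{itemize}
\item Suppose $\lambda(U)\le k$. The first two parts have order at most $\lambda(U)$ by Lemma~\ref{lem:restrict}. The third has order $m\le\lambda(U)$ by~\eqref{eq:star}. So the node is narrow.
\item Otherwise no vertex of $S$ is interior to $U$. A vertex of $\partial(U\cap X)$ is incident with an element outside $U$ or lies in $S$. In both cases it belongs to $\partial U$. By~\eqref{eq:star}, $\lambda(U\cap X)\ge m$, so at least $m$ vertices of $\partial U$ are incident with $X$. The new bag consists of $S$ and of vertices of $\partial U$ that are not incident with $X$. Its size is at most $m+(k+1-m)$, so the node is small.
\end{itemize}

Let $D\subseteq Y$ be displayed by $T$. Both sides of $U_0$ and both sides of $U$ meet $X$, so $D$ contains none of them. Hence $T[D]$ survives in $T'$, lies on one side of the edge displaying $U$, and survives in $R_Y$.

Construct $R_X$ from $T$ symmetrically, and connect the roots of $R_X$ and $R_Y$ by an edge. If $T$ is narrow, only the first case occurs and all nodes are narrow. \qed
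\end{proof}

\begin{lemma}\label{lem:display}
Every admissible tree can be turned into one that displays $X$ by at most $|E|$ $r$-moves through admissible trees. Narrowness is preserved.
\end{lemma}

\begin{proof}
Suppose that $T$ does not display $X$. Then its maximal one-sided displayed sets partition $E$; call them \emph{blocks}. If there are at most $2L+12(k+2)\le r$ blocks, the tree from Lemma~\ref{lem:jump} differs from $T$ by one $r$-move. Otherwise we reduce the number of blocks by one $r$-move, as follows.

Regard the blocks as leaves. Choose a minimal displayed union of at least $3(k+2)$ blocks, and then a second one inside its complement. Each of these two disjoint sets consists of fewer than $6(k+2)$ blocks.

Suppose each of them contains all but fewer than $L$ elements of $X$, or all but fewer than $L$ elements of $Y$. As $|X|,|Y|\ge2L$, one does so for $X$ and the other for $Y$. Then fewer than $2L$ elements lie outside both sets, which contradicts the number of blocks. So one of the two sets, say $U_0$, satisfies
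\[ |X\setminus U_0|\ge L\qquad\text{and}\qquad|Y\setminus U_0|\ge L. \]

Let $Z$ contain one element of each block, and apply Lemma~\ref{lem:clean} to $U_0$ with $\ell=3$. The resulting tree $T'$ retains the subtrees of all blocks. It displays a clean set $U\subseteq U_0$ that is a union of at least three blocks.

Unless $U$ is one-sided, replace $T'[U]$ by the join of $T'[U]\cap X$ and $T'[U]\cap Y$. Lemma~\ref{lem:restrict} applies to both trees. The new node is $(U\cap X,\,U\cap Y,\,E\setminus U)$. If $\lambda(U)\le k$, it is narrow by the same lemma. Otherwise no vertex of $S$ is interior to $U$. Then its bag is contained in $\partial U$, so it is small.

The result differs from $T$ by an $r$-move, whose parts are $E\setminus U_0$ and the blocks in $U_0$. Now $U$ is a union of at most two one-sided displayed sets. So the new tree displays $X$ or has fewer blocks. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rebuild}]
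We use induction on $n=|E|$. If $n\le r$, one move suffices. Otherwise, by Lemma~\ref{lem:display}, at most $2n$ moves make both trees display $X$.

Replace $Y$ by a single element incident with $\partial Y$. This changes the boundary of no subset of $X$. Hence the $X$-sides of the two trees become admissible (or narrow) trees over $n_1=|X|+1$ elements. The induction hypothesis connects them, and its moves are also moves over $E$. Treat the $Y$-sides in the same way, with $n_2=|Y|+1$. Since $n_1+n_2=n+2$ and $n_1,n_2\ge5$, we have $n_1n_2\ge5(n-3)$. The number of moves is therefore at most
\[ 2n+n_1^2+n_2^2=n^2+6n+4-2n_1n_2\le n^2. \]
\qed
\end{proof}

\begin{remark}\label{rem:general}
For narrow trees the proof uses only that $\lambda$ is symmetric and submodular, with values in $\mathbb N$. So the branch decompositions of width at most $k$ of \emph{any} connectivity function are connected by $r$-moves. This covers rank decompositions of graphs and branch decompositions of matroids.
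\end{remark}

\section{Complete Sets of Laws}\label{sec:complete}

We now translate terms into trees. Let $G$ be a symbolic heap without unused quantified variables, whose conjuncts are one or more calls to pairwise distinct predicate symbols. Let $E$ consist of these calls and of one more element $\rho$. A call is incident with its arguments, and $\rho$ is incident with the free variables of $G$.

A tree $T$ over $E$, rooted at $\rho$, defines a term $t_T$ with value $G$:
\begin{itemize}
\item An inner node $(A,B,C)$ with $\rho\in C$ becomes the operation with free variables $\partial C$ and two calls with arguments $\partial A$ and $\partial B$.
\item A call $e$ becomes a hole, below a unary operation that quantifies its arguments outside $\partial\{e\}$.
\item The element $\rho$ becomes a unary operation with the free variables of $G$, whose call has the arguments $\partial\{\rho\}$.
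\end{itemize}
We list boundaries and calls in a fixed order, so that $t_T$ is determined by $T$.

\begin{lemma}\label{lem:normal}
Let $\Sigma$ be $\VS{k+1}$ or $\PS k$, and let $t,t'$ be $\Sigma$-terms with isomorphic values, possibly containing holes. Using $\LAWS_3(\Sigma)$, they can be rewritten either to the same term, or to $t_T\theta$ and $t_{T'}\theta$ for one substitution $\theta$ and two trees $T,T'$ over the same set $E$. For $\VS{k+1}$ all nodes of $T$ and $T'$ are small, and for $\PS k$ they are narrow. For fixed $k$ the number of steps is linear.
\end{lemma}

\begin{proof}
Identify the two values along an isomorphism. Replace each atom and each hole by a new hole, using the same hole for corresponding conjuncts of $t$ and $t'$. The substitution $\theta$ will undo this. Insert an identity operation at the root and above each hole, and call these nodes \emph{outer}. We now treat $t$ and $t'$ separately.

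\emph{Trimming.} The operations whose bags contain a variable $x$ form a subtree. Suppose this subtree has at least two nodes, and has a node $s$ of degree one that is not outer. Then we delete $x$ from $s$. If the neighbour of $s$ in the subtree is its parent, we drop an unused parameter. If it is a child, we move the quantifier of $x$ into that child. Either step is a law of size two. Eventually $x$ occupies the least subtree that connects the outer nodes containing $x$. If there are no such outer nodes, $x$ occupies a single node.

\emph{Unused variables.} In the last case $x$ is quantified and unused in some operation $f$. Let $f'$ be $f$ without $x$. Rewrite $f(\dots)$ to $g(f'(\dots),\ \exists x.\,\emp)$, where $g$ passes all its free variables to its first call and none to its second. Treat $\exists x.\,\emp$ as one more hole, of arity zero, below an outer node. Both terms acquire the same number of such holes, and we match them arbitrarily.

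\emph{Absorption.} Subterms without holes now have empty bags, apart from the root operation, and we absorb them into their parents. A unary operation that is not outer only permutes its parameters, and we absorb it into a neighbour. If there are no holes, both terms have become the same operation. Otherwise all remaining operations that are not outer are binary, so they form a tree $T$ over $E$. After trimming, the parameters passed along an edge of $T$ are exactly the boundary of the set it displays. Reordering parameters and calls by laws of size two yields $t_T$.

No step increases the largest size of a bag or the largest number of parameters. This gives the claim about the nodes of $T$. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
Let $k\ge1$ and $r=3(2k+5)^{k+3}$.
\begin{enumerate}
\item $\LAWS_r(\PS k)$ is a finite presentation of $\PS k$.
\item $\LAWS_r(\VS{W(k)})$ is complete for $\VS{k+1}$.
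\end{enumerate}
Both statements extend to terms with holes whose values are isomorphic. For fixed $k$, terms of size $n$ are connected by derivations of length $O(n^2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} it suffices to connect $t_T$ and $t_{T'}$. Theorem~\ref{thm:rebuild} connects $T$ and $T'$ by $O(n^2)$ $r$-moves. In the first case all intermediate trees are narrow, so their terms are $\PS k$-terms. In the second case they are admissible, so their terms are $\VS{W(k)}$-terms.

Consider one move, with parts $D_1,\dots,D_j$ and $\rho\in D_1$. The two terms share the context given by $D_1$ and the subterms given by $D_2,\dots,D_j$. They differ only in the $j-2$ operations that connect these parts. Put holes $H_2,\dots,H_j$ in place of the subterms. In both terms, the connecting operations then have the value
\[ \exists\mathbf z.\ H_2(\partial D_2)*\dots*H_j(\partial D_j), \]
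where $\partial D_1$ is free and $\mathbf z$ lists the other variables. So the move is one application of a law in $\LAWS_r$. \qed
\end{proof}

For $k\le3$ we have $W(k)=k+1$. Theorem~\ref{thm:upper} thus includes a uniform proof that finite presentations exist in the known cases, although the laws of~\cite{CP,DP,DHP} are far smaller.

\section{A Matching Lower Bound}\label{sec:lower}

Let $k\ge4$, $h=\lfloor k/2\rfloor$ and $p=k-h$. Then $h,p\ge2$ and $p+2h=\lfloor3k/2\rfloor$.

We need two kinds of edges, $a(x,y)$ and $b(x,y)$. For heaps, take $\exists e.\,e\mapsto(x\,y)$ and $\exists e.\,e\mapsto(x\,y\,y)$; the symbolic heaps below are then satisfiable. For graphs, take two edge labels. With only one label, let $b(x,y)$ be two parallel $a$-edges. We assume that the alphabet allows one of these choices, and call $x$ the \emph{source} of $b(x,y)$.

Consider variables $v_1,\dots,v_n$ and $Q=\{q_1,\dots,q_p\}$. A \emph{column} is a set of $h$ consecutive variables $v_i,\dots,v_{i+h-1}$. Let $F$ be the first column and $F'$ the last. The symbolic heap $G_n$ has no free variables, and it has the edges
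\[ a(v_i,v_j)\ \text{ for } 0<j-i\le h, \qquad b(q,v)\ \text{ for } q\in Q,\ v\in F\cup F'. \]
Thus $Q$ is the set of sources of $b$-edges. A term with value $G_n$ \emph{gathers} $Q$ if one of its bags contains $Q$.

\begin{lemma}\label{lem:two}
For $n>2h$ there are $\VS{k+1}$-terms $t_1,t_2$ with value $G_n$ such that $t_1$ gathers $Q$ and $t_2$ does not.
\end{lemma}

\begin{proof}
For $t_1$, take the path of bags $Q\cup\{v_i,\dots,v_{i+h}\}$, $1\le i\le n-h$. These have size $k+1$, and we may give the term an operation for each of them.

For $t_2$, take the path of bags $F'\cup\{v_i,\dots,v_{i+h}\}$. For each $q\in Q$, attach the bag $F\cup F'\cup\{q\}$ to the first of them. These bags have size at most $2h+1\le k+1$, and none contains two variables of $Q$.

In the encoding by cells, each edge gets an additional bag $\{e,x,y\}$. \qed
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $k+1\le w<p+2h$ and $n\ge(N+4)h$. Let $t$ be a $\VS w$-term with value $G_n$ that gathers $Q$. If $t'$ arises from $t$ by applying a law over $\VS w$ of size at most $N$, then $t'$ gathers $Q$.
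\end{lemma}

\begin{proof}
We first find many nodes of $t$ whose bags contain $Q$. Any two variables of $Q\cup F$ occur in a common bag. By the Helly property of subtrees, some node $s_0$ has a bag containing $Q\cup F$. Likewise, some node $s_m$ has a bag containing $Q\cup F'$. Let $s_0,\dots,s_m$ be the path between them. All its bags contain $Q$, so each contains at most $2h-1$ of the variables $v_i$.

For $1\le j\le m$, the intersection of the bags of $s_{j-1}$ and $s_j$ meets every path of $a$-edges from $F$ to $F'$. It therefore contains a column $D_j$. Otherwise the variables $v_i$ outside it would start in $F$, end in $F'$, and have consecutive indices at most $h$ apart, and so would form such a path.

Put $D_0=F$ and $D_{m+1}=F'$. The columns $D_j$ and $D_{j+1}$ both lie in the bag of $s_j$, so they overlap. Hence their first indices differ by less than $h$. The columns disjoint from $F\cup F'$ are those whose first index lies in $[h+1,\,n-2h+1]$, an interval of more than $(N+1)h$ integers. So $D_j$ is disjoint from $F\cup F'$ for more than $N$ indices $j$. Call the corresponding nodes $s_j$ \emph{central}.

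Let $s$ be central. Besides $Q$ and its column, its bag contains at most $h-1$ variables $v_i$. So it misses some variable of $F$ and some variable of $F'$. The node $s$ is an ancestor of $s_0$ or of $s_m$; say of $s_0$. Choose $v\in F$ outside the bag of $s$. All nodes containing $v$ lie below $s$. Consequently:
\begin{quote}
$(*)$\quad The bag of $s$ contains $p$ variables, each of which is the source of a $b$-edge in the value of the subterm at $s$.
\end{quote}

Now write $t=c[u\theta]$ and $t'=c[u'\theta]$, where $u=u'$ is the law applied. Since $u$ has at most $N$ operations, some central node $s$ lies in the context $c$ or in a subterm $\theta(H)$.
\begin{itemize}
\item Suppose $s$ lies in $c$. Since $\val{u\theta}\cong\val{u'\theta}$, there is an isomorphism from $\val t$ to $\val{t'}$ that fixes the variables of the operations of $c$. It preserves the sources of $b$-edges, so $t'$ gathers $Q$ at $s$.
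\item Suppose $s$ lies in $\theta(H)$. The hole $H$ also occurs in $u'$. If it did not, adding an isolated edge to $\theta(H)$ would change the number of atoms on one side of the law only. So $\theta(H)$ is a subterm of $t'$. By $(*)$, some bag of $t'$ contains $p$ sources of $b$-edges. As $\val{t'}\cong G_n$, these are all of $Q$. \qed
\end{itemize}
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k\ge1$ and $w\ge k+1$. There is a finite set of laws over $\VS w$ that is complete for $\VS{k+1}$ if and only if $w\ge\lfloor3k/2\rfloor$.
\end{theorem}

\begin{proof}
If $w\ge\lfloor3k/2\rfloor$, then $w\ge W(k)$ and Theorem~\ref{thm:upper} applies. If $k+1\le w<\lfloor3k/2\rfloor$, then $k\ge4$. Given finitely many laws, let $N$ bound their sizes, and let $n=(N+4)h$. By Lemma~\ref{lem:invariant}, every term derivable from the term $t_1$ of Lemma~\ref{lem:two} gathers $Q$. So $t_2$ is not derivable from $t_1$. \qed
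\end{proof}

\begin{corollary}
The algebra of graphs of tree-width at most $k$ has a finite presentation if and only if $k\le3$.
\end{corollary}

\section{Checking Heap Automata}\label{sec:automata}

Recall from~\cite{JKMNZ} that a \emph{heap automaton} over a class $\mathcal C$ of symbolic heaps has finitely many states, a set of final states and a decidable transition relation. A transition $(\mathbf q,\varphi,q)$ assigns the state $q$ to $\varphi\in\mathcal C$, given one state for each call of $\varphi$. The automaton is \emph{compositional} if, for all $\varphi\in\mathcal C$ and all call-free $\tau_1,\dots,\tau_j\in\mathcal C$, the following are equivalent:
\begin{itemize}
\item it assigns $q$ to the result of replacing the calls of $\varphi$ by $\tau_1,\dots,\tau_j$;
\item it has a transition $(q_1\dots q_j,\varphi,q)$ such that it assigns $q_i$ to $\tau_i$ for each $i$.
\end{itemize}
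The transition relation is an infinite object. We compare it with a finite one.

\begin{definition}
A \emph{$\Sigma$-table} is a deterministic bottom-up tree automaton over $\Sigma$, with a finite set of states for each arity, all of them reachable. It \emph{satisfies} an equation if both sides evaluate to the same state under every assignment of states to the holes. It is \emph{compositional} if hole-free terms with isomorphic values reach the same state.
\end{definition}

Let $\mathcal C_k$ be the class of values of $\PS k$-terms, with holes allowed. It is closed under replacing calls. Every symbolic heap with at most $k$ variables belongs to it, so any finite system of definitions is covered by some $k$.

\begin{theorem}\label{thm:tables}
For a $\PS k$-table the following are equivalent:
\begin{enumerate}
\item it is compositional;
\item it satisfies the finitely many laws in $\LAWS_r(\PS k)$;
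\item it is the restriction to $\PS k$ of a compositional heap automaton over $\mathcal C_k$.
\end{enumerate}
For fixed $k$ and a fixed alphabet, these conditions are decidable in polynomial time.
\end{theorem}

\begin{proof}
(1) implies (2), because every state is reached by a hole-free term.

Assume (2). Given $\varphi\in\mathcal C_k$, regard its calls as distinct holes and search for a term with value $\varphi$. Let $(\mathbf q,\varphi,q)$ be a transition if this term evaluates to $q$ when its holes are assigned $\mathbf q$. By Theorem~\ref{thm:upper}, the result does not depend on the term. Plugging terms for $\tau_1,\dots,\tau_j$ into a term for $\varphi$ gives a term for the result of the replacement. So the heap automaton is compositional, and (3) holds.

Assume (3). By induction on a hole-free term $t$, the state that the table reaches on $t$ is the unique state that the heap automaton assigns to $\val t$. This gives (1).

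Finally, there is a fixed number of laws, each with at most $r+1$ holes. So (2) can be tested in polynomial time. \qed
\end{proof}

\begin{corollary}
Fix $k$ and the alphabet. Given a $\PS k$-table, one can in polynomial time
\begin{enumerate}
\item decide whether acceptance of a term depends only on its value, and
\item compute the finest quotient of the table that is compositional.
\end{enumerate}
\end{corollary}

\begin{proof}
Terms with isomorphic values have isomorphic values in every context. So acceptance depends only on values if and only if the minimal equivalent table is compositional. This proves (1). For (2), take the least congruence that identifies the two sides of every law in $\LAWS_r(\PS k)$ under every assignment of states. The quotient is compositional by Theorem~\ref{thm:tables}. Every compositional quotient makes these identifications. \qed
\end{proof}

A table that passes the test can be used in the refinement and emptiness algorithms of~\cite{JKMNZ}, for definitions whose right-hand sides lie in $\mathcal C_k$. No further proof of compositionality is needed. If variables are bounded instead of parameters, every test of this kind fails, even on finite tables.

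\begin{theorem}
For every $w\ge5$ and every $N$, there is a $\VS w$-table that satisfies all laws of size at most $N$ but is not compositional.
\end{theorem}

\begin{proof}
Let $k=w-1$ and $n=(N+4)\lfloor k/2\rfloor$. Let $K$ be the set of $\VS w$-terms with value $G_n$ that gather $Q$. This tree language is regular. An automaton can store the value of the current subterm together with its family of bags, up to isomorphism. It rejects once the value has more variables or atoms than $G_n$.

By Lemma~\ref{lem:invariant}, $K$ is closed under all laws of size at most $N$, in every context. So its minimal table satisfies these laws. That table accepts $t_1$ and rejects $t_2$, although the two terms have the same value. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Whether compositional reasoning about symbolic heaps rests on finitely many laws depends on what is bounded. With a bound on parameters it always does, and heap automata become finite objects that can be checked mechanically. With a bound of $k+1$ variables it does so only for $k\le3$; beyond that, exactly $\lfloor3k/2\rfloor$ variables are needed.

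Our laws have size $2^{O(k\log k)}$, so the polynomial in Theorem~\ref{thm:tables} has a large degree. We do not know whether laws of polynomial size suffice. Small explicit laws for three or four parameters would be the next step towards an implementation. They would also be useful for learning heap automata, since a violated law exhibits two terms for one heap on which a hypothesis disagrees with itself. Finally, Remark~\ref{rem:general} suggests studying the same questions for the algebras of rank-width and clique-width.

\end{document}
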